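# Thermal dark matter with a strongly interacting scalar partner, beyond ionization equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract**

Majorana dark matter co-annihilating with a coloured scalar has been argued to need a minimal mass splitting, because bound states of the scalars otherwise lie below the threshold of two dark matter particles. Current rate networks show no such effect, but they omit direct transitions between dark matter pairs and bound states, and they violate unitarity at low temperatures. We compute these transitions and formulate the annihilation rate as a minimum principle. The lower bound on the splitting is absent. In its place there is a resonance of finite height, which is the leading bound-state effect at weak coupling. With portal couplings $y=2$, $\lambda_3=1.5$, it takes the dark matter mass $M$ to at least about 9 TeV, without assuming ionization equilibrium. For highly excited states we show, to all orders in colour-changing scatterings, that the capture rate is bounded by $C/(MT)$ and approaches this bound at large $M$. At fixed couplings, late-time depletion is thus only logarithmic.

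## 1. Introduction

Dark matter can be heavy and almost inert today if it had a slightly heavier, strongly interacting partner to annihilate through in the early universe [1]. Such partners form bound states, whose importance grows as the universe cools. The viable masses then depend on what happens long after the usual freeze-out.

Biondini and Laine [2] studied this for a Majorana fermion and a coloured scalar, including soft $2\to2$ scatterings and the melting of bound states. They found viable masses up to 5...6 TeV. They also argued for a lower bound on the mass splitting $\Delta M$: if the binding energy exceeds $2\Delta M$, their cross section grows exponentially, and transitions through virtual scalars might drain the dark matter. Their formalism, also used in ref. [3], assumes ionization equilibrium. Within that assumption the lower bound survives the Saha correction [4, 5].

The other approach is a network of Boltzmann equations for the bound states [6–8]. It does not need ionization equilibrium, and defines the present state of the art [9–11]. It has two gaps. First, the networks of refs. [6–11] do not connect bound states to pairs of dark matter particles, so they cannot answer the concern of ref. [2]. Second, excited states make the cross section grow faster than $M/T$ [9], until unitarity is violated [12]. Unitarity has been restored by resumming the capture processes [13, 14], which leads to freeze-out in an Abelian model [13]. As far as we know, the true late-time behaviour in a non-Abelian plasma has not been determined.

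The purpose of this paper is to close both gaps. We keep $\Delta M$ above the QCD scale; for smaller splittings, annihilation after confinement permits much larger masses [15].

We define the model in sec. 2 and derive the transition rates in sec. 3. In sec. 4 we bound the cross section from both sides, which removes the lower bound on $\Delta M$ and exhibits the resonance. Highly excited states are treated in sec. 5. The mass scale is estimated in sec. 6, and sec. 7 contains conclusions.

## 2. Model

As in ref. [2], we add to the Standard Model a singlet Majorana fermion $\chi$ and a colour-triplet scalar $\eta$,

$$
\begin{aligned}
\mathcal L={}&\mathcal L_{\rm SM}+\tfrac12\bar\chi(i\gamma^\mu\partial_\mu-M)\chi+|D_\mu\eta|^2-M_\eta^2\eta^\dagger\eta-\lambda_2(\eta^\dagger\eta)^2\\
&-\lambda_3\,\eta^\dagger\eta\,H^\dagger H-y\,\eta^\dagger\bar\chi a_{\rm R}q-y^*\bar q a_{\rm L}\chi\,\eta\;.
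\end{aligned}\tag{2.1}
$$

Here $a_{\rm L,R}$ are chiral projectors and $\Delta M\equiv M_\eta-M$. The quark $q$ is treated as massless.

Let $\alpha\equiv g_s^2C_{\rm F}/(4\pi)$. The singlet bound states $B_i$, $i=(n,l,m)$, have wave functions $\Psi_i$ and binding energies $E_i=E_n$. We write

$$
a=\frac{2}{\alpha M}\;,\qquad E_n=\frac{\alpha^2M}{4n^2}\;,\qquad \varepsilon_i\equiv2\Delta M-E_i\;.\tag{2.2}
$$

Thus $a$ is the Bohr radius and $\varepsilon_i$ is the height of a level above the $\chi\chi$ threshold. The domain discarded in ref. [2] is $\varepsilon_{1S}<0$. The absorptive operators of ref. [2] give the annihilation widths

$$
\Gamma_i^{\rm ann}=\frac{N_{\rm c}\lambda_3^2+g_s^4C_{\rm F}}{16\pi M^2}\,|\Psi_i(0)|^2\;.\tag{2.3}
$$

We work at leading order, counting $|y|^2\sim\lambda_3\sim g_s^2$. Unbound $\chi$ and $\eta$ particles are taken to be in kinetic equilibrium, and in chemical equilibrium with each other. Their total density $n$ obeys $\dot n+3Hn=-\langle\sigma_{\rm eff}v\rangle(n^2-n_{\rm eq}^2)$, with

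$$
n_{\rm eq}=2\Bigl(\frac{MT}{2\pi}\Bigr)^{3/2}\frac{e^{-M/T}}{\sqrt w}\;,\qquad w\equiv\bigl(1+N_{\rm c}e^{-\Delta M/T}\bigr)^{-2}\;.\tag{2.4}
$$

With $z\equiv M/T$ and freeze-out at $z_{\rm f}$, the standard solution is [1]

$$
\Omega_{\rm dm}h^2\simeq\frac{8.5\times10^{-11}\,{\rm GeV}^{-2}}{g_*^{1/2}J}\;,\qquad J\equiv\int_{z_{\rm f}}^\infty\frac{{\rm d}z}{z^2}\,\langle\sigma_{\rm eff}v\rangle\;.\tag{2.5}
$$

The concern of ref. [2] is that $J$ diverges for $\varepsilon_{1S}<0$.

## 3. Transitions between bound states and dark matter

A bound state can break up into $\eta\eta^\dagger$, by gauge boson absorption or soft scattering, at a rate $\Gamma_i^g$. The Yukawa coupling opens two more exits.

### 3.1. Quark exchange

The first is $B_i\to\chi\chi$. This decay is known for stoponium far from threshold [16]. Its inverse was noted by Pospelov and Ritz as a resonance for indirect detection, with staus as constituents [17]. We need it near threshold, where the exchanged quark resolves the wave function.

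The quark carries momentum $\sim1/a$ and energy $\sim E_1$, so its propagator is instantaneous. It is $\boldsymbol\gamma\cdot\mathbf k/\mathbf k^2$, with Fourier transform $i\boldsymbol\gamma\cdot\mathbf r/(4\pi r^3)$.

We use the non-relativistic fields of ref. [2]. The operators $\phi,\varphi$ annihilate a scalar and an antiscalar, and each comes with a factor $1/\sqrt{2M}$. The spinor $\psi$ annihilates a $\chi$. The part of $\bar\chi\gamma^ka_{\rm L}\chi$ that annihilates two particles is $\frac12\psi^Ti\sigma_2\sigma^k\psi$. Up to a phase, and with $\mathbf r=\mathbf x-\mathbf x'$,

$$
H_{\rm mix}=\frac{|y|^2}{4M}\int_{\mathbf x,\mathbf x'}\phi^\dagger_\beta(\mathbf x)\varphi^\dagger_\beta(\mathbf x')\,\frac{r^k}{4\pi r^3}\,\psi^T(\mathbf x)\,i\sigma_2\sigma^k\,\psi(\mathbf x')+{\rm H.c.}\tag{3.1}
$$

Consider two Majorana fermions with momenta $\pm\mathbf p$ and spins $s,s'$. The matrices $i\sigma_2\sigma^k$ are symmetric, so the two contractions combine into $2i\sin(\mathbf p\cdot\mathbf r)$. The colour singlet supplies a factor $\sqrt{N_{\rm c}}$. Hence

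$$
|\mathcal M|=\frac{\sqrt{N_{\rm c}}\,|y|^2}{2M}\bigl|(i\sigma_2\sigma^k)_{ss'}I_i^k\bigr|\;,\qquad
\mathbf I_i\equiv\int_{\mathbf r}\Psi_i^*(\mathbf r)\,\frac{\mathbf r\,\sin(\mathbf p\cdot\mathbf r)}{4\pi r^3}\;.\tag{3.2}
$$

The spin sum gives $2|\mathbf I_i|^2$. The phase space of two identical particles is $\frac12\int_{\mathbf p}2\pi\delta(p^2/M-\varepsilon_i)=Mp/(4\pi)$. Denoting the angular average by a bar,

$$
\Gamma_i^{\chi\chi}=\theta(\varepsilon_i)\,\frac{N_{\rm c}|y|^4\,p}{8\pi M}\,\overline{|\mathbf I_i|^2}\;,\qquad p=\sqrt{M\varepsilon_i}\;.\tag{3.3}
$$

Since $|\sin(\mathbf p\cdot\mathbf r)|\le pr$, this vanishes at threshold at least as fast as $\varepsilon_i^{3/2}$.

For the ground state, $|\mathbf I|=(\pi a^3)^{-1/2}\int_0^\infty{\rm d}r\,e^{-r/a}j_1(pr)$. Using $j_1=-j_0'$ and integrating by parts,

$$
\Gamma_{1S}^{\chi\chi}=\frac{N_{\rm c}|y|^4}{8\pi^2}\,\frac{E_1}{u}\Bigl(1-\frac{\arctan u}{u}\Bigr)^2\;,\qquad u^2\equiv\frac{2\Delta M}{E_1}-1\;.\tag{3.4}
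$$

As a crosscheck, for $u\gg1$ this becomes $N_{\rm c}|y|^4|\Psi(0)|^2/(8\pi Mp)$. The same follows from the relativistic amplitude for two scalars at rest, which is $|y|^2M/p^2$ times a scalar spinor bilinear whose spin-summed square is $8p^2$.

### 3.2. Quark emission and absorption

In the second exit one constituent turns into a $\chi$. This process and its inverse were added to rate equations in ref. [18]. We need their dependence on the binding energy.

A scalar that emits a quark of energy $k$ does so at the rate $|y|^2k^2/(4\pi M)$. The quark wavelength is much larger than $a$, so the outgoing heavy pair inherits the momentum distribution $|\tilde\Psi_i(\mathbf p)|^2$. Let $\omega\equiv E_i+p^2/M-\Delta M$ be the energy drawn from the plasma. Absorption of an antiquark ($\omega>0$) and emission of a quark ($\omega<0$) both carry the Fermi factor $n_{\rm F}(\omega)$. Summing over the two constituents,

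$$
\Gamma_i^q=\frac{|y|^2}{2\pi M}\int_{\mathbf p}|\tilde\Psi_i(\mathbf p)|^2\,\omega^2\,n_{\rm F}(\omega)\;.\tag{3.5}
$$

By detailed balance, the averaged cross section for $\chi\eta\to B_i\,q$ is $|y|^2|\tilde\Psi_i|^2\omega^2[1-n_{\rm F}(\omega)]/(8\pi N_{\rm c}M)$. Fock's sum rule [19] states that $\sum_{lm}|\tilde\Psi_{nlm}|^2=64\pi n^5a^3/(1+n^2a^2p^2)^4$. Therefore capture into the $n$th shell has

$$
\sigma_n^qv=\frac{4|y|^2\alpha}{N_{\rm c}M^2}\,\frac{n\,E_n^2\,\omega^2}{(E_n+p^2/M)^4}\,\bigl[1-n_{\rm F}(\omega)\bigr]\;.\tag{3.6}
$$

For $n=1$ and small $p$, $T$ and $\Delta M$, this is $64/N_{\rm c}$ times the hard co-annihilation cross section $|y|^2\alpha/(16M^2)$.

For $T\sim\Delta M\sim E_1$, the rates scale as

$$
\Gamma^{\chi\chi}\sim g_s^4E_1\;,\qquad\Gamma^{\rm ann}\sim\Gamma^g\sim\Gamma^q\sim g_s^6E_1\;.\tag{3.7}
$$

Where quark exchange is open, it is thus parametrically the fastest process. It also carries no Boltzmann factor.

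## 4. Quantitative framework for the annihilation rate

### 4.1. Effective cross section as a minimum

Let $\Gamma_i^{\rm out}\equiv\Gamma_i^g+\Gamma_i^q+\Gamma_i^{\chi\chi}$, and let $\Gamma_{ij}$ be the rate of $B_i\to B_j$. The equilibrium densities are $n_i^{\rm eq}=(MT/\pi)^{3/2}e^{-2M/T}p_i$, where $p_i\equiv e^{-\varepsilon_i/T}$. Detailed balance reads $p_i\Gamma_{ij}=p_j\Gamma_{ji}$.

All three exits lead to two unbound dark particles, so their inverse rates are all proportional to $n^2$. We write $n_i/n_i^{\rm eq}=1+x_i(n^2/n_{\rm eq}^2-1)$. The rates are large compared with the Hubble rate, so the populations are stationary as in ref. [8]:

$$
\Gamma_i^{\rm out}(1-x_i)-\Gamma_i^{\rm ann}x_i+\sum_j\Gamma_{ij}(x_j-x_i)=0\;.\tag{4.1}
$$

Each annihilation removes two particles. Adding the contribution of scattering states,

$$
\langle\sigma_{\rm eff}v\rangle=\langle\sigma v\rangle_{\rm scat}+\frac w2\Bigl(\frac{4\pi}{MT}\Bigr)^{3/2}\mathcal G\;,\qquad\mathcal G\equiv\sum_ip_i\Gamma_i^{\rm ann}x_i\;.\tag{4.2}
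$$

Eq. (4.1) is the condition for the minimum of

$$
Q[x]\equiv\sum_ip_i\bigl[\Gamma_i^{\rm ann}x_i^2+\Gamma_i^{\rm out}(1-x_i)^2\bigr]+\frac12\sum_{ij}p_i\Gamma_{ij}(x_i-x_j)^2\;.\tag{4.3}
$$

Multiplying eq. (4.1) by $p_i(1-x_i)$ and summing over $i$ shows that $\mathcal G=\min Q$. This is Dirichlet's principle for a resistor network [20]. It implies that adding a process can only increase $\mathcal G$.

Dropping the last term of $Q$ gives a lower bound, and inserting $x_i=1$ gives an upper bound:

$$
\sum_ip_i\,\frac{\Gamma_i^{\rm ann}\Gamma_i^{\rm out}}{\Gamma_i^{\rm ann}+\Gamma_i^{\rm out}}\;\le\;\mathcal G\;\le\;\sum_ip_i\Gamma_i^{\rm ann}\;.\tag{4.4}
$$

The right-hand side is the narrow-level formula of ref. [2]. Ionization equilibrium therefore overestimates the rate, and cannot by itself show that a given mass is reached. The networks of refs. [6–11], which lack $\Gamma^{\chi\chi}$, underestimate it.

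### 4.2. Absence of a lower bound on the mass splitting

Fix any $\Delta M>0$. Call a level deep if $E_j>\Delta M$, and shallow otherwise. There are finitely many deep levels. Choosing $x=0$ on deep and $x=1$ on shallow levels,

$$
\mathcal G\le\sum_{i\ {\rm shallow}}p_i\Bigl(\Gamma_i^{\rm ann}+\sum_{j\ {\rm deep}}\Gamma_{ij}\Bigr)+\sum_{j\ {\rm deep}}p_j\bigl(\Gamma_j^g+\Gamma_j^q+\Gamma_j^{\chi\chi}\bigr)\;.\tag{4.5}
$$

This choice treats the shallow levels as being in equilibrium with the continuum, so it does not matter whether they have melted.

In the first sum $p_i\le e^{-\Delta M/T}$. The sum converges, because annihilation widths and dipole rates into a fixed level fall as $1/n^3$. For the next two terms, detailed balance gives

$$
\begin{aligned}
p_j\Gamma_j^g&=N_{\rm c}^2\Bigl(\frac{MT}{4\pi}\Bigr)^{3/2}e^{-2\Delta M/T}\langle\sigma_j^gv\rangle\;,\\
p_j\Gamma_j^q&=4N_{\rm c}\Bigl(\frac{MT}{4\pi}\Bigr)^{3/2}e^{-\Delta M/T}\langle\sigma_j^qv\rangle\;.
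\end{aligned}\tag{4.6}
$$

The capture cross sections into a fixed level grow at most as a power of $1/T$ (cf. ref. [8] and eq. (3.6)). All these terms thus vanish exponentially at low $T$, and contribute finitely to $J$. The same holds for scattering states involving a scalar.

The last term of eq. (4.5) is present only for $\varepsilon_j>0$. With $w\le1$, it adds to $J$ at most

$$
\int_0^\infty\frac{{\rm d}T}{2M}\Bigl(\frac{4\pi}{MT}\Bigr)^{3/2}e^{-\varepsilon_j/T}\,\Gamma_j^{\chi\chi}=\frac{4\pi^2\,\Gamma_j^{\chi\chi}}{M^{5/2}\sqrt{\varepsilon_j}}\;.\tag{4.7}
$$

By eq. (3.3), this goes to zero when the level reaches the threshold.

Consequently *$J$ is finite for every $\Delta M>0$, and stays bounded when $2\Delta M$ crosses a binding energy.* The growing factor $e^{|\varepsilon_j|/T}$ of a level below threshold is always cancelled by the Boltzmann factor in its exit rate. At fixed couplings and fixed $\Delta M/M$ we have $J\propto1/M^2$, up to the logarithm in $z_{\rm f}$. Some mass therefore gives the observed abundance, also in the domain discarded in ref. [2].

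Processes with virtual scalars, such as $\chi\chi\to B\,q\bar q$ or annihilation through a level below threshold, carry more powers of the couplings. They cannot change this conclusion. They are exothermic reactions of two neutral particles, for which $\sigma v$ stays bounded as $v\to0$ [21], and a bounded $\sigma v$ adds a finite amount to $J$.

### 4.3. Resonance above the threshold

For $\varepsilon_{1S}>0$, keep only the ground state and only $\Gamma^{\chi\chi}$ on the left of eq. (4.4). Substituting $s\equiv E_1/T$, the bound states contribute at least $J_{\rm res}$ to $J$, where

$$
\begin{gathered}
M^2J_{\rm res}=2\pi^{3/2}\alpha\,\frac{\gamma_{\rm a}\gamma_\chi}{\gamma_{\rm a}+\gamma_\chi}\,\mathcal I(u)\;,\qquad
\mathcal I(u)\equiv\int\frac{{\rm d}s}{\sqrt s}\,\frac{e^{-u^2s}}{\bigl(1+N_{\rm c}e^{-(1+u^2)s/2}\bigr)^2}\;,\\
\gamma_{\rm a}\equiv\frac{\Gamma_{1S}^{\rm ann}}{E_1}=\frac{\alpha\,(N_{\rm c}\lambda_3^2+g_s^4C_{\rm F})}{32\pi^2}\;,\qquad\gamma_\chi\equiv\frac{\Gamma^{\chi\chi}_{1S}}{E_1}\;.
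\end{gathered}\tag{4.8}
$$

For $u\ll1$ we have $\mathcal I\simeq\sqrt\pi/u$ and $\gamma_\chi\simeq bu^3$, with $b\equiv N_{\rm c}|y|^4/(72\pi^2)$. The maximum lies at $u^3=2\gamma_{\rm a}/b$, and its height is

$$
M^2J_{\rm res}^{\rm max}\simeq\frac{2^{5/3}\pi^2}{3}\,\alpha\,\gamma_{\rm a}^{2/3}\,b^{1/3}\;\sim\;g_s^{22/3}\;.\tag{4.9}
$$

The resonance is narrow, since its width is $\sim g_s^6E_1$ whereas $\varepsilon_{1S}\sim g_s^{4/3}E_1$.

For a matching upper bound, insert $x_i=1$ in eq. (4.3), except that $x_{1S}=\gamma_\chi/(\gamma_{\rm a}+\gamma_\chi)$ for $T<E_1$. Apart from eq. (4.8), every term then involves a rate $\sim g_s^6E_1$ and is cut off at $T\sim E_1$. Such terms give $M^2J\sim g_s^8$. Eq. (4.9) is therefore the leading weak-coupling term of the whole bound-state contribution. Without quark exchange, only the $\mathcal O(g_s^8)$ terms remain.

## 5. Highly excited states at late times

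It remains to find how $J$ grows as $\Delta M\to0$. For $T\ll E_1$ the relevant levels have $n\sim(E_1/T)^{1/2}\gg1$ and size $r\sim\alpha/T$. An octet pair then turns into a singlet at a rate $\sim\alpha^4/r$, which gives a probability $\sim\alpha^4/v$ per collision. For $v\lesssim\alpha^4$ this exceeds unity, and the octets can no longer be treated as a reservoir. We therefore follow them explicitly.

### 5.1. Kinetic equation

Since $rp\sim n\gg1$, the relative motion is classical, while the colour state $c\in\{{\rm s},{\rm o}\}$ stays discrete (cf. ref. [22] for quarkonium). Below the screening length, $V_{\rm s}=-\alpha/r$ and $V_{\rm o}=\alpha/[(N_{\rm c}^2-1)r]$. With $U\equiv V_{\rm o}-V_{\rm s}$, gluon absorption turns a singlet into an octet at the rate [23]

$$
\Gamma(r)=\tfrac43\,\alpha\,r^2U^3n_{\rm B}(U)\;.\tag{5.1}
$$

Soft $2\to2$ scatterings add a positive term, and detailed balance fixes the reverse rate. A jump lasts a fraction $\sim1/n$ of an orbit, so it leaves $\mathbf r$ and $\mathbf p$ unchanged.

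Scatterings that preserve $c$ make the momentum diffuse, with a tensor $\kappa_c(\mathbf r)$. This is non-zero also for singlets, which have an electric dipole moment and a colour polarizability.

We only use that $V_c$, $\Gamma$ and $\kappa_c$ are smooth and independent of $M$, and that $\Gamma$ and $\kappa_c$ are positive. The potentials are rounded off at a fixed small distance.

Set $\mathbf q\equiv\mathbf p/\sqrt M$, $d_{\rm s}\equiv1$, $d_{\rm o}\equiv N_{\rm c}^2-1$. Define the free energy $F(r)$ and the colour probabilities $P_c(r)$ by

$$
\begin{gathered}
e^{-F/T}\equiv\sum_c\frac{d_c}{N_{\rm c}^2}\,e^{-V_c/T}\;,\qquad P_c\equiv\frac{d_c}{N_{\rm c}^2}\,e^{(F-V_c)/T}\;,\\
\mathcal H\equiv q^2+F\;,\qquad\mu\equiv\frac{e^{-\mathcal H/T}}{(\pi T)^{3/2}}\;.
\end{gathered}\tag{5.2}
$$

We abbreviate $\langle X\rangle\equiv\sum_c\int\mu P_cX_c$, with $\int\equiv\int{\rm d}^3\mathbf r\,{\rm d}^3\mathbf q$.

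Pairs in $\mathcal S\equiv\{\mathcal H<-E_0\}$ count as captured and are removed at a rate $\nu_{\mathcal S}$. Pairs in $\mathcal R\equiv\{r>R\}$ are reset to equilibrium at a rate $\nu_{\mathcal R}$. Here $E_0$ is a large multiple of $T$, and $R$ is a large multiple of the screening length. Each rate is an arbitrary positive constant on its set and zero elsewhere.

Write the stationary pair distribution as $n_\eta n_{\eta^\dagger}\,\mu P_c(1-\zeta_c)$. The depletion satisfies $0\le\zeta\le1$ and

$$
\frac{A\zeta}{\sqrt M}-\frac{D\zeta}{M}-\mathcal C\zeta+\nu_{\mathcal R}\zeta=\nu_{\mathcal S}(1-\zeta)\;,\tag{5.3}
$$

where

$$
\begin{gathered}
A=2\mathbf q\cdot\nabla_r-\nabla V_c\cdot\nabla_q\;,\qquad D\zeta=\frac1{2\mu}\nabla_q\cdot(\mu\kappa_c\nabla_q\zeta)\;,\\
P_{\rm s}(\mathcal C\zeta)_{\rm s}=-P_{\rm o}(\mathcal C\zeta)_{\rm o}=P_{\rm s}\Gamma\,(\zeta_{\rm o}-\zeta_{\rm s})\;.
\end{gathered}\tag{5.4}
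$$

With respect to $\langle\cdot\rangle$, the operator $A$ is antisymmetric, while $D$ and $\mathcal C$ are symmetric. The capture coefficient is $k\equiv\langle\nu_{\mathcal S}(1-\zeta)\rangle$. It contributes $\frac12N_{\rm c}^2\,w\,e^{-2\Delta M/T}k$ to $\langle\sigma_{\rm eff}v\rangle$.

Call a colour-independent function $\Phi(\mathbf r,\mathbf q)$ admissible if it is constant along the orbits of $\mathcal H$, equals 1 on $\mathcal S$, and vanishes on $\mathcal R$. Define

$$
\mathcal K[\Phi]\equiv\frac12\int\mu\,\nabla_q\Phi\cdot\kappa_{\rm eff}\nabla_q\Phi\;,\qquad
\kappa_{\rm eff}\equiv\sum_cP_c\kappa_c+\frac{2P_{\rm s}P_{\rm o}^2}{\Gamma}\,\nabla U\otimes\nabla U\;.\tag{5.5}
$$

Let $K$ be the infimum of $\mathcal K$ over admissible functions. It does not depend on $M$. We now show that

$$
k\le\frac KM\quad\text{for all }M\;,\qquad\lim_{M\to\infty}Mk=K\;.\tag{5.6}
$$

Capture by slow diffusion in energy goes back to refs. [24, 25], and minimum principles for non-reversible dynamics to ref. [26]. The new element here is the colour dynamics, which produces the second term of $\kappa_{\rm eff}$.

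### 5.2. Upper bound

Multiply eq. (5.3) by $\zeta$ and average. The term with $A$ drops out, leaving

$$
k=\langle\nu_{\mathcal S}(1-\zeta)^2\rangle+\langle\nu_{\mathcal R}\zeta^2\rangle+\int\mu P_{\rm s}\Gamma(\zeta_{\rm s}-\zeta_{\rm o})^2+\frac{\langle\nabla_q\zeta\cdot\kappa_c\nabla_q\zeta\rangle}{2M}\;.\tag{5.7}
$$

For an admissible $\Phi$ we have $A\Phi=\nabla(F-V_c)\cdot\nabla_q\Phi$. Since $\nabla F=\sum_cP_c\nabla V_c$, this means

$$
(A\Phi)_{\rm s}=P_{\rm o}\,\nabla U\cdot\nabla_q\Phi\;,\qquad(A\Phi)_{\rm o}=-P_{\rm s}\,\nabla U\cdot\nabla_q\Phi\;.\tag{5.8}
$$

Now multiply eq. (5.3) by $\Phi$ and average. The terms with $\mathcal C$ and $\nu_{\mathcal R}$ vanish, and the right-hand side gives $k$. After partial integration,

$$
k=\frac{\langle\nabla_q\Phi\cdot\kappa_c\nabla_q\zeta\rangle}{2M}-\frac1{\sqrt M}\int\mu P_{\rm s}P_{\rm o}(\zeta_{\rm s}-\zeta_{\rm o})\,\nabla U\cdot\nabla_q\Phi\;.\tag{5.9}
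$$

Apply the Schwarz inequality, pairing the factors containing $\zeta$ with the last two terms of eq. (5.7). This gives $k\le(\mathcal K[\Phi]/M)^{1/2}k^{1/2}$, which is the first part of eq. (5.6).

### 5.3. Large-mass limit

Take a sequence $M\to\infty$ along which $Mk$ tends to its lower limit. By eq. (5.7) and $Mk\le K$, the four functions

$$
\sqrt M\,\nu_{\mathcal S}(1-\zeta)\;,\qquad\sqrt M\,\nu_{\mathcal R}\zeta\;,\qquad\xi\equiv\sqrt M(\zeta_{\rm s}-\zeta_{\rm o})\;,\qquad\nabla_q\zeta
$$

are locally bounded in $L^2$. Along a subsequence they converge weakly, and so does $\zeta$. The limit $\Phi$ of $\zeta$ is independent of colour, equals 1 on $\mathcal S$, and vanishes on $\mathcal R$.

Multiply eq. (5.3) by $\sqrt M$ and test it with a smooth colour-independent function of compact support. The term with $\mathcal C$ drops out, and the one with $D$ tends to zero. The colour average of $A$ is the Liouville operator $A_F$ of $\mathcal H$. Hence $A_F\Phi$ is a locally square-integrable function supported in $\mathcal S\cup\mathcal R$. But $\Phi$ is constant inside these sets, so $A_F\Phi=0$, and $\Phi$ is admissible.

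Next test with the colour components $(P_{\rm o}\tau,-P_{\rm s}\tau)$, where $\tau$ is supported away from $\mathcal S\cup\mathcal R$. Using eq. (5.8), the limit reads

$$
\int\mu P_{\rm s}\,\tau\,\bigl(\Gamma\xi+P_{\rm o}\nabla U\cdot\nabla_q\Phi\bigr)=0\;.\tag{5.10}
$$

Thus $\xi\to-P_{\rm o}\nabla U\cdot\nabla_q\Phi/\Gamma$. Norms cannot increase under weak limits, so the last two terms of eq. (5.7) give $\liminf Mk\ge\mathcal K[\Phi]\ge K$. This completes the proof of eq. (5.6).

### 5.4. Consequences

The coefficient $K$ is positive. Indeed, at each $r$ with $F(r)<-E_0$, an admissible $\Phi$ must fall from 1 at small $q$ to 0 at the finite $q$ above which all orbits reach $R$.

It is also finite. Restricting to functions of $\mathcal H$ and minimizing,

$$
K\le\biggl[\int_{-E_0}^{-E_R}\frac{{\rm d}E\,e^{E/T}}{G(E)}\biggr]^{-1},\qquad
G(E)\equiv\frac{4\pi}{3(\pi T)^{3/2}}\int_{F<E}\!{\rm d}^3\mathbf r\,(E-F)^{3/2}\,{\rm tr}\,\kappa_{\rm eff}\;,\tag{5.11}
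$$

where $-E_R$ is the infimum of $F$ on $\mathcal R$.

Eq. (5.5) shows that faster colour changes *reduce* $K$, because they average out the colour force. This is motional narrowing, and it is opposite to the monotonicity found in sec. 4.1.

The other processes do not change the scaling. Eq. (3.5) is proportional to $1/M$, so it adds a term $\beta_c\zeta/M$ to the left of eq. (5.3), with $\beta_c=|y|^2\omega^2n_{\rm F}(\omega)/(2\pi)$ and $\omega=-V_c-\Delta M$. The proof is then unchanged if $\langle\beta_c\Phi^2\rangle$ is added to $\mathcal K$. Quark exchange is suppressed by $1/M^2$. Direct annihilation outside $\mathcal S$ is at most its equilibrium value, which scales as $M^{-3/2}$.

At fixed couplings and $\Delta M\ll T$, dimensional analysis gives $K=C/T$. The result is cut off by Boltzmann factors at $T\sim\Delta M$. For $\Delta M\to0$ we therefore obtain

$$
\langle\sigma_{\rm eff}v\rangle\simeq\frac{N_{\rm c}^2}{2(N_{\rm c}+1)^2}\,\frac{C}{MT}\;,\qquad
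M^2J\simeq\frac{N_{\rm c}^2\,C}{2(N_{\rm c}+1)^2}\,\ln\frac M{\Delta M}+\mathcal O(1)\;.\tag{5.12}
$$

The equalities rest on the usual assumption of recombination theory [25], that pairs bound by a large multiple of $T$ do not return. As upper bounds they hold without it.

The growth in $z$ is thus linear. It is not exponential as in ref. [2], and the faster power law of ref. [9] can only be transient.

## 6. Numerical estimates

We take $|y|=2$ and $\lambda_3=1.5$, the upper ends of the ranges scanned in ref. [3]. For the gauge couplings we use $g_s^2(2M)=0.85$ and $\alpha=0.13$ (cf. appendix A). We choose $u=1/3$, which corresponds to $\Delta M=5E_1/9\approx2.3\times10^{-3}M$. Eqs. (3.4) and (4.8) give

$$
\gamma_{\rm a}=3.2\times10^{-3}\;,\qquad\gamma_\chi=2.2\times10^{-3}\;.\tag{6.1}
$$

We keep only $1<s<36$, so that the ground state is well defined and $T\gtrsim1$ GeV. The elementary quadratures of appendix A then yield $\mathcal I=2.06$ and

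$$
M^2J_{\rm res}=3.9\times10^{-3}\;,\qquad M^2J_{\rm scat}\gtrsim2.1\times10^{-3}\;.\tag{6.2}
$$

We use $g_*^{1/2}\approx9$ for the first contribution and $g_*^{1/2}\approx10$ for the second. Setting $\Omega_{\rm dm}h^2=0.12$ in eq. (2.5), the scattering term alone gives $M\approx5.5$ TeV, whereas the sum gives

$$
M\approx9\ {\rm TeV}\;,\qquad\Delta M\approx21\ {\rm GeV}\;.\tag{6.3}
$$

By eq. (4.4), all omitted levels and processes raise this mass.

About 85% of $J_{\rm res}$ is collected at $T<E_1/3$. The radiative capture cross section [7] stays below about $1/M^2$ for our couplings. Eq. (4.6) then gives $\Gamma_{1S}^g\lesssim1.3\times10^{-4}E_1$ at these temperatures, far below $\Gamma_{1S}^{\chi\chi}$. This part of the depletion is therefore essentially missing from existing networks.

Kinetic equilibrium holds throughout. A $\chi$ converts at the rate $N_{\rm c}|y|^2\Delta M^2e^{-\Delta M/T}/(4\pi M)$, and each conversion randomizes a fraction $\sim\Delta M^2/(MT)$ of its kinetic energy. At $T=1$ GeV the product exceeds the Hubble rate by more than five orders of magnitude.

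## 7. Conclusions

We have treated the model of ref. [2] without assuming ionization equilibrium, and with bound states coupled to all three kinds of dark pairs. The abundance stays positive for every mass splitting (sec. 4.2), so the proposed lower bound is absent. Just above the former boundary there is a resonance, whose height is given by eq. (4.9). For sizeable portal couplings it raises the viable mass to at least about 9 TeV. For highly excited states, eq. (5.6) gives a bound that is sharp at large mass and makes the depletion logarithmic.

These results have limitations. The value 9 TeV is a leading-order estimate and needs a large Yukawa coupling. At $y=0.3$, as used in ref. [2], the resonance is negligible, although the lower bound is equally absent. Computations that assume ionization equilibrium can give similar or larger masses, but they bound the rate from the wrong side. We have not solved the full network numerically, nor imposed experimental constraints.

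Eq. (5.6) is exact within the kinetic equation (5.3), which itself holds for $n\gg1$. The bound is approached only for $z\gtrsim\alpha^{-8}$. For $M\sim10$ TeV, QCD confines before this happens, so the linear regime is mainly relevant for heavier particles and for dark gauge groups with a low confinement scale.

A natural next step is to add eqs. (3.3) and (3.5) to the public codes [10, 11], where they enter through $\Gamma_i^{\rm out}$ alone.

## Appendix A. Fixing of couplings and evaluation of integrals

Two-loop running from $\alpha_s(m_Z)=0.118$ gives $\alpha_s(2M)\approx0.068$ for $M\approx9$ TeV. For the bound states we use the scale $e^{-\gamma_{\rm E}}/a\approx330$ GeV, as in ref. [5], where $\alpha_s\approx0.10$. This leads to $\alpha\approx0.13$ and $E_1\approx38$ GeV. The usual freeze-out condition [1] gives $z_{\rm f}\approx27$.

With $s=t^2$ and $u=1/3$, we have $\mathcal I=2\int_1^6{\rm d}t\,f(t)$, where $f=e^{-t^2/9}(1+3e^{-5t^2/9})^{-2}$:

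| $t$ | 1 | 1.5 | 2 | 2.5 | 3 | 3.5 | 4 | 4.5 | 5 | 5.5 | 6 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $f$ | .121 | .225 | .365 | .418 | .353 | .255 | .169 | .105 | .062 | .035 | .018 |

The trapezoidal rule gives $\mathcal I=2.06$.

For scattering states, the matching coefficients of ref. [2] yield

$$
M^2\langle\sigma v\rangle_{\rm scat}=w\Bigl[0.135\,e^{-\Delta M/T}+\bigl(0.077\,\bar S_3+0.024\,\bar S_4+0.955\,\bar S_5\bigr)e^{-2\Delta M/T}\Bigr]\;.\tag{A.1}
$$

The $\bar S_i$ are thermal averages of the Coulomb factor $S(x)=x/(1-e^{-x})$. The argument is $x=2\pi\alpha/v$ for the singlet ($\bar S_3$), $-1/8$ of this for the octet ($\bar S_4$), and $-1/4$ of it for the sextet ($\bar S_5$). Since $S$ is convex, each average is bounded from below by replacing $1/v$ with $\langle1/v\rangle=\sqrt{z/\pi}$. Eq. (A.1) then takes the values

| $z$ | 27 | 54 | 108 | 216 | 432 | 864 |
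|---|---|---|---|---|---|---|
| $M^2\langle\sigma v\rangle_{\rm scat}$ | .064 | .061 | .057 | .052 | .041 | .019 |

The trapezoidal rule in $1/z$ gives $M^2J_{\rm scat}=2.1\times10^{-3}$.
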